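\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\acrit}{\alpha_{crit}^*}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{An elementary construction of the self-expanders coming out of a double cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Helmensdorfer's model for touching fluid droplets, a critical cone angle separates repulsion from coalescence. The model rests on a theorem about mean curvature flow: above this angle a double cone in $\R^n$ has two one-sheeted self-expanding evolutions, besides a two-sheeted one.

We give a short, self-contained proof of this theorem. The height at which a tangent line of the profile curve crosses the vertical axis stays in an explicit interval. This gives global existence, the asymptotic cone and its continuous dependence on the neck radius in one step. Integrating the equation once then shows that the cone flattens both for thin and for wide necks. We also check that no one-sheeted evolution exists below the critical angle.
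\end{abstract}

\section{Introduction}

Oppositely charged droplets do not always merge when they meet. If the charges are large enough, they bounce \cite{ristenpart}. Following an idea of Topping, Helmensdorfer \cite{helmensdorfer} explained this by letting a smoothed double cone, which represents the bridge between the droplets, move by mean curvature (see also \cite{ht}). The outcome depends on whether the cone has a connected self-expanding evolution, which can serve as a barrier. Our subject is the existence theorem for these evolutions.

Let $n\geq 3$ and write $x=(x_1,\hat x)\in\R\times\R^{n-1}$. The double cone of angle $0<\alpha<\frac{\pi}{2}$ is
$$D_\alpha=\left\{x\in\R^n:\ \abs{\hat x}=\tan\alpha\cdot\abs{x_1}\right\}.$$
All hypersurfaces will be smooth, properly immersed and without boundary, and those that we construct are embedded. The family $M_t=\sqrt t\,M$, $t>0$, moves by mean curvature exactly when the mean curvature vector of $M$ satisfies
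\begin{equation}\label{eq:expander}
\mathbf H=\tfrac12\,x^\perp .
\end{equation}
Such an $M$ is a self-expander. It gives a self-expanding evolution of $D_\alpha$ if $M_t\to D_\alpha$ locally in Hausdorff distance as $t\to0$. The evolution is one-sheeted or two-sheeted if $M$ has one or two connected components.

\begin{maintheorem}\label{thm:main}
For each $n\geq3$ there is an angle $\acrit=\acrit(n)\in\left(0,\frac{\pi}{2}\right)$ such that the following hold for $0<\alpha<\frac{\pi}{2}$.
\begin{enumerate}
\item[(i)] $D_\alpha$ has at least two distinct one-sheeted, smooth, rotationally symmetric, self-expanding evolutions if $\alpha>\acrit$, and at least one if $\alpha=\acrit$.
\item[(ii)] For every $\alpha$, $D_\alpha$ has a two-sheeted, smooth, rotationally symmetric, self-expanding evolution.
\item[(iii)] If $\alpha<\acrit$, then $D_\alpha$ has no one-sheeted self-expanding evolution, rotationally symmetric or not.
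\end{enumerate}
\end{maintheorem}

Parts (i) and (ii) give Theorem 1 of \cite{helmensdorfer}. There the critical angle is defined as the infimum of the angles for which a one-sheeted, rotationally symmetric evolution exists. Part (iii) is included to show that our angle is the same one.

The two-sheeted evolution goes back to Ecker and Huisken \cite{eh}. Angenent, Chopp and Ilmanen \cite{aci} found one-sheeted evolutions and were the first to state that these are not unique. The proof in \cite{helmensdorfer} shoots from the neck, and shows that the asymptotic angle is continuous in the neck radius and tends to $\frac{\pi}{2}$ at both ends of the parameter range. It uses results of \cite{aci} and \cite{eh}, estimates for higher derivatives, and several applications of Brakke's clearing out lemma. Chen \cite{chen2} later used a similar shooting argument for self-expanders with triple junctions. Bernstein and Wang obtained multiplicity results for more general cones by degree theory \cite{bwdegree} and by min-max theory \cite{bwmountain}. Related to (iii) are their nonexistence result for narrow double cones \cite{bwdegree} and Chen's symmetry theorems \cite{chen1,chen2}.

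We keep the shooting scheme of \cite{aci,helmensdorfer} and replace its analysis by the two elementary estimates \eqref{eq:intercept} and \eqref{eq:proper}. For (i) and (ii) we need only calculus, the contraction principle and the basic theorems on ordinary differential equations. Part (iii) uses the strong maximum principle as well.

\section{Existence of self-expanders}

Put $m=n-2\geq1$. For a positive function $u=u(y)$ let $M(u)=\{\abs{\hat x}=u(x_1)\}$. With the unit normal $\nu=(-u',\hat x/\abs{\hat x})/\sqrt{1+u'^2}$ we have
$$\sqrt{1+u'^2}\;\mathbf H\cdot\nu=\frac{u''}{1+u'^2}-\frac mu,\qquad \sqrt{1+u'^2}\;x\cdot\nu=u-yu'.$$
So $M(u)$ is a self-expander if and only if
\begin{equation}\label{eq:neck}
\frac{u''}{1+u'^2}=\frac{u-yu'}{2}+\frac mu .
\end{equation}
In the same way, a graph $\{x_1=f(\abs{\hat x})\}$ is a self-expander if and only if $f=f(r)$ satisfies
\begin{equation}\label{eq:cap}
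\frac{f''}{1+f'^2}=\frac{f-rf'}{2}-\frac{mf'}{r}.
\end{equation}

Both equations contain the intercept of the tangent line. Up to a factor this is $x\cdot\nu$, the quantity whose growth Ecker and Huisken \cite{eh} control in order to study large-time asymptotics. A bound on the intercept has the following consequences.

\begin{lemma}\label{lem:intercept}
Let $g\in C^1[0,T)$ satisfy $A\leq g(t)-tg'(t)\leq B$ for constants $A,B$. If $T<\infty$, then $g$ and $g'$ are bounded. If $T=\infty$, then $s=\lim_{t\to\infty}g(t)/t$ exists in $\R$ and
$$st+A\leq g(t)\leq st+B,\qquad t\geq0.$$
\end{lemma}

\begin{proof}
Let $w=g-tg'$, so that $(g/t)'=-w/t^2$. If $T<\infty$, it follows that $g/t$ is bounded near $T$, and hence so are $g$ and $g'=(g-w)/t$. If $T=\infty$, then $w/t^2$ is integrable at infinity. Thus the limit $s$ exists, and for $t>0$
$$\frac{g(t)}{t}-s=\int_t^\infty\frac{w(\xi)}{\xi^2}\,d\xi\in\left[\frac At,\frac Bt\right].$$
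The case $t=0$ follows by continuity.
\end{proof}

We begin with the one-sheeted case. For $C>0$ let $u_C$ be the maximal positive solution of \eqref{eq:neck} with $u_C(0)=C$ and $u_C'(0)=0$. It is even, by uniqueness.

\begin{lemma}\label{lem:neck}
Each $u_C$ is defined on all of $\R$. There is a continuous function $\tau:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:trap}
\max\left\{C,\ \tau(C)\abs y-\frac{2m}{C}\right\}\leq u_C(y)\leq\tau(C)\abs y+C,\qquad y\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Consider $u=u_C$ on its forward interval of existence $[0,T)$. By \eqref{eq:neck}, $u''>0$ wherever $u'=0$. Hence $u'>0$ and $u>C$ on $(0,T)$. The intercept $w=u-yu'$ satisfies $w(0)=C$ and
$$w'=-yu''=-y\,(1+u'^2)\left(\frac w2+\frac mu\right).$$
For $y>0$ we see that $w'<0$ wherever $w\geq C$, and that $w'>0$ wherever $w\leq-2m/C$. Therefore
\begin{equation}\label{eq:intercept}
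-\frac{2m}{C}\leq u-yu'\leq C\qquad\text{on }[0,T).
\end{equation}

If $T$ were finite, Lemma \ref{lem:intercept} would bound $u$ and $u'$, and since $u\geq C$ the solution could be extended. So $T=\infty$, and Lemma \ref{lem:intercept} gives \eqref{eq:trap} with $\tau(C)=\lim_{y\to\infty}u_C(y)/y$. In particular $\tau(C)\geq u_C(1)-C>0$. By \eqref{eq:trap}, this limit is locally uniform in $C$. As $u_C(y)$ is continuous in $C$ for each $y$, the function $\tau$ is continuous.
\end{proof}

The next lemma treats thin and wide necks together. It uses the fact that the tangent turns by less than a right angle.

\begin{lemma}\label{lem:proper}
We have $\tau(C)\to\infty$ as $C\to0$ and as $C\to\infty$.
\end{lemma}

\begin{proof}
Fix $L>0$ and suppose that $\tau(C)\leq L$. Then $u=u_C$ satisfies $C\leq u\leq C+Ly$ for $y\geq0$, by \eqref{eq:trap}. The left side of \eqref{eq:neck} is $(\arctan u')'$. We integrate over $[0,1]$, treating the term $yu'$ by parts:
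\begin{align*}
\frac{\pi}{2}>\arctan u'(1)&=\int_0^1\left(u+\frac mu\right)dy-\frac{u(1)}{2}\\
&\geq C+\int_0^1\frac{m\,dy}{C+Ly}-\frac{C+L}{2}.
\end{align*}
In other words,
\begin{equation}\label{eq:proper}
C+\frac{2m}{L}\log\left(1+\frac LC\right)<\pi+L .
\end{equation}
This fails if $C$ is sufficiently small or sufficiently large.
\end{proof}

These lemmas are all that part (i) requires. Part (ii) follows from \cite{eh}, but Lemma \ref{lem:intercept} also gives it directly. The first two steps of the proof below are standard: compare \cite[Section 3]{silvaneto} for the contraction at the axis and \cite[Section 3]{ls} for convexity.

\begin{lemma}\label{lem:cap}
For every $s>0$ there are $a>0$ and a solution $f\geq a$ of \eqref{eq:cap} on $(0,\infty)$ such that $f(\abs{\hat x})$ extends smoothly to $\R^{n-1}$ and
$$sr\leq f(r)\leq sr+a .$$
\end{lemma}

\begin{proof}
Let $a_0=\pi+2(m+1)s$. We shoot from $f(0)=a\in[0,a_0]$ with $f'(0)=0$.

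\emph{Starting at the axis.} Set $p=f'$ and $G=\frac12(1+p^2)(f-rp)$. Then \eqref{eq:cap} reads $(r^mp)'=r^mG-mr^{m-1}p^3$, so it suffices to solve
\begin{equation}\label{eq:fixed}
p(r)=r\int_0^1t^mG(tr)\,dt-m\int_0^1t^{m-1}p(tr)^3\,dt,
\end{equation}
where $f(r)=a+\int_0^rp$. Consider the odd holomorphic functions $p$ on the complex disc $\abs r<\delta$ that are real for real $r$ and satisfy $\abs p\leq\frac12$. They form a complete metric space in the supremum norm. As a function of $p$, the first term on the right of \eqref{eq:fixed} has size and Lipschitz constant $O(\delta)$, uniformly in $a\in[0,a_0]$. The second has size at most $\frac18$ and Lipschitz constant at most $\frac34$. Both terms are odd, holomorphic and real for real $r$. For small $\delta$ the contraction principle therefore gives a solution that depends continuously on $a$. The resulting $f=f_a$ is even and holomorphic, hence a holomorphic function of $r^2$, so $f_a(\abs{\hat x})$ is smooth near $0$. We continue $f_a$ as a maximal solution of \eqref{eq:cap}, which is regular for $r>0$. Note that $f_0\equiv0$.

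\emph{Bounding the intercept.} Let $a>0$. Letting $r\to0$ in \eqref{eq:cap} gives $(m+1)f''(0)=a/2>0$. At a first zero of $f''$ we would have $f'>0$ and $f'''\leq0$. But differentiating \eqref{eq:cap} at that point gives $f'''=m(1+f'^2)f'/r^2>0$. Hence $f''>0$ throughout, so that $f'\geq0$ and $f\geq a$. The intercept $f-rf'$ is positive by \eqref{eq:cap}, and it decreases from the value $a$ because its derivative is $-rf''$. By Lemma \ref{lem:intercept}, $f_a$ exists on $[0,\infty)$ and has an asymptotic slope $\sigma(a)$ with
$$\sigma(a)\,r\leq f_a(r)\leq\sigma(a)\,r+a .$$
This also holds for $a=0$, with $\sigma(0)=0$. So $\sigma$ is the uniform limit on $[0,a_0]$ of the continuous functions $a\mapsto f_a(r)/r$, and is continuous.

\emph{Reaching the slope $s$.} By convexity $0\leq f_a'\leq\sigma(a)$. Integrating \eqref{eq:cap} over $[1,2]$ yields
$$\frac{\pi}{2}>\frac a2-(m+1)\,\sigma(a).$$
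Thus $\sigma(a_0)>s>\sigma(0)$, and $\sigma(a)=s$ for some $a\in(0,a_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i) and (ii)]
By Lemmas \ref{lem:neck} and \ref{lem:proper}, $\tau$ attains a positive minimum $\tau^*$ at some $C^*>0$. Define
$$\acrit=\arctan\tau^*\in\left(0,\tfrac{\pi}{2}\right).$$
Each $M(u_C)$ is an embedded self-expander diffeomorphic to $\R\times S^{n-2}$, and so is connected. If $\tau(C)=\tan\alpha$, then by \eqref{eq:trap} the Hausdorff distance between $\sqrt t\,M(u_C)$ and $D_\alpha$ is at most $\sqrt t\,\max\{C,2m/C\}$. Hence $M(u_C)$ gives a one-sheeted evolution of $D_\alpha$.

For $\alpha=\acrit$ take $C=C^*$. For $\alpha>\acrit$, Lemma \ref{lem:proper} and the intermediate value theorem provide $C_1<C^*<C_2$ with $\tau(C_1)=\tau(C_2)=\tan\alpha$. The two evolutions are distinct because their neck radii differ. This proves (i).

For (ii) apply Lemma \ref{lem:cap} with $s=\cot\alpha$. The set $M=\{\abs{x_1}=f(\abs{\hat x})\}$ consists of two disjoint, smooth, self-expanding graphs, and $\sqrt t\,M$ lies within Hausdorff distance $a\sqrt t$ of $D_\alpha$.
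\end{proof}

\section{The critical angle}

It remains to exclude one-sheeted evolutions below $\acrit$. We use the classical sweeping method, with the family $M(u_C)$ as barriers. Equation \eqref{eq:expander} is the minimal hypersurface equation for the metric $e^{\abs x^2/(2n-2)}\delta_{ij}$. So the strong maximum principle applies in its usual form: if two self-expanders touch at a point and one lies locally on one side of the other, then they coincide near that point (apply \cite[Theorem 3.5]{gt} to the difference of their graph functions).

\begin{proof}[Proof of Theorem \ref{thm:main}, (iii)]
Suppose that a connected self-expander $\Sigma$ gives an evolution of $D_\alpha$, where $\tan\alpha<\tau^*$. Fix $\kappa\in(\tan\alpha,\tau^*)$. As $\abs x\to\infty$ on $\Sigma$, the points $x/\abs x\in\abs x^{-1}\Sigma$ approach $D_\alpha$. Hence $\abs{\hat x}\leq\kappa\abs{x_1}+R$ on $\Sigma$, for some $R$. Moreover $x_1$ takes both signs on $\Sigma$. Since $\dim\Sigma\geq2$, removing the finitely many points at the origin leaves $\Sigma$ connected. So $\Sigma$ contains a point $q=(0,\hat q)$ with $\hat q\neq0$.

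On $\Sigma$ consider $h_C(x)=u_C(x_1)-\abs{\hat x}$. By \eqref{eq:trap},
\begin{equation}\label{eq:sweep}
h_C\geq\max\left\{C-\kappa\abs{x_1},\ (\tau^*-\kappa)\abs{x_1}-\frac{2m}{C}\right\}-R .
\end{equation}
Thus $h_C\to\infty$ as $\abs x\to\infty$ on $\Sigma$, locally uniformly in $C$. It follows that $\mu(C)=\min_\Sigma h_C$ is attained and is continuous in $C$.

For small $C$ we have $\mu(C)\leq h_C(q)=C-\abs{\hat q}<0$. For large $C$ we have $\mu(C)>0$. Indeed, the second entry in \eqref{eq:sweep} exceeds $R$ outside a slab $\abs{x_1}\leq\rho$, with $\rho$ independent of $C\geq1$, and the first exceeds $R$ inside this slab once $C>\kappa\rho+R$.

Therefore $\mu(C)=0$ for some $C$, which means that $\Sigma$ touches $M(u_C)$ from one side. The zero set of $h_C$ in $\Sigma$ is nonempty and closed, and it is open by the strong maximum principle. So $h_C\equiv0$ on the unbounded hypersurface $\Sigma$, contradicting $h_C\to\infty$.
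\end{proof}

\subsection{Conclusions}

The cone $D_\alpha$ has a one-sheeted self-expanding evolution precisely when $\tan\alpha\geq\min\tau$. Hence $\arctan(\min\tau)$ is the critical angle of \cite{aci,helmensdorfer}, whose numerical value for $n=3$ is reported there to be about $66^\circ$, and the hypersurfaces $M(u_C)$ are the barriers used in the droplet model. Our argument does not decide whether $\tau$ takes each value above its minimum exactly twice, as conjectured in \cite{helmensdorfer}.

\end{document}
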